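\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\dom}{\unrhd}
\newcommand{\isdom}{\unlhd}
\newcommand{\orbi}{\mathop{\rm orb}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{Transitive sets of permutations by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{TRANSITIVE SETS BY DOUBLE COUNTING}
\authorrunning{}
\institute{}

\maketitle

\begin{abstract}
Let $\la$ be a partition of $n$. A set $D$ of permutations of
$\{1,\ldots,n\}$ is {\em $\la$-transitive} if, given two ordered set
partitions of shape $\la$, the number of elements of $D$ carrying the
first to the second is always the same. Martin and Sagan used the
character theory of $S_n$ to prove that such a set is $\mu$-transitive
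for every $\mu$ which dominates $\la$.

We prove this theorem with one double count, using neither characters
nor matrices. The same count gives their inequality for the orbits of a
group. Their characterization of $\la$-transitivity by the dual
distribution then follows without Young's rule or Kostka numbers.
\end{abstract}

\section{Introduction}
\label{Sec:intro}

Fix $n\ge2$ and let the symmetric group $S_n$ act on
$\Om=\{1,\ldots,n\}$. A subgroup with a single orbit on the
$t$-subsets of $\Om$ is called {\em $t$-homogeneous}. Our subject
begins with a result of Livingstone and Wagner.

\begin{theorem}[\cite{livwag}]
\label{Tlw}
For $1\le t\le n/2$, every $t$-homogeneous subgroup of $S_n$ is
$(t-1)$-homogeneous. \qed
\end{theorem}

To state its generalization we need some definitions. A {\em
composition} of $n$ is a sequence $\al=(\al_1,\ldots,\al_k)$ of
nonnegative integers with sum $n$. It is a {\em partition} if it is
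weakly decreasing, and trailing zeros may be added or dropped at will.
We write $\al\dom\la$, and say that $\al$ {\em dominates} $\la$, if
$$
\al_1+\cdots+\al_s\ge\la_1+\cdots+\la_s\qquad\mbox{for all $s$.}
$$
A {\em tabloid of shape $\al$} is a sequence $P=(P_1,\ldots,P_k)$ of
disjoint subsets of $\Om$, its {\em blocks}, with $|P_l|=\al_l$ for
all $l$. Permutations act by $gP=(gP_1,\ldots,gP_k)$. A set
$D\subseteq S_n$ is {\em $\al$-transitive} if the number
$$
N(P,Q)=|\{g\in D: gP=Q\}|
$$
has the same value for all tabloids $P,Q$ of shape $\al$. For a
subgroup this is transitivity in the usual sense.

Martin and Sagan~\cite{ms} introduced this notion and proved that
$\la$-transitivity implies $\mu$-transitivity whenever $\mu\dom\la$.
Theorem~\ref{Tlw} is the case of a group with $\la=(n-t,t)$ and
$\mu=(n-t+1,t-1)$. They first characterize $\la$-transitive sets in
terms of the eigenspaces of the association scheme of $S_n$. This step
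rests on Young's rule and on knowing which Kostka numbers are nonzero.
The later extensions to general linear groups~\cite{es} and wreath
products~\cite{ks} also proceed by decomposing a permutation character.

We reverse the order of the argument. In Section~\ref{Sec:set} we prove
the implication directly, by moving one point from a block to a smaller
block and counting in two ways. That section is a complete proof and
quotes nothing. In Section~\ref{Sec:group} the same count gives the
orbit inequality of~\cite{ms}. In Section~\ref{Sec:dual} we deduce the
eigenspace characterization. The only fact about representations of
$S_n$ quoted there is the construction of the irreducibles, which is
needed to say what the character $\chi^\mu$ is.

The ingredients are classical. Descending the dominance order one unit
at a time goes back to Muirhead; see~\cite[\S2.19]{hlp}. Sorting subsets
by their intersection with a fixed subset, so as to obtain a triangular
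system, is a standard device of design theory. For two blocks, our
system expresses the known fact that set inclusion matrices have full
rank~\cite{gottlieb,gj,kantor}. Wielandt~\cite{wielandt} gave a short
proof of Theorem~\ref{Tlw}, and versions of that theorem for sets are
due to Nomura~\cite{nomura} and to Kramer, Kreher, Rees and
Stinson~\cite{kkrs}.

For general shapes, the closest earlier work is the embedding theorem
for permutation modules associated with Snapper, Liebler and
Vitale~\cite{lv}, and Lam. Hazewinkel and Vorst~\cite{hv} gave it an
elementary proof, and the implication above can be deduced from it. Our
proof does not pass through that theorem; instead the embedding appears
as a by-product in Section~\ref{Sec:group}. We have not compared our
recurrence line by line with the arguments of~\cite{hv,kkrs,nomura},
and we claim no priority for its two-block case. What we offer is the
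observation that this one count, applied to $D$ itself, proves the
theorem of Martin and Sagan for all shapes.

\section{The set case}
\label{Sec:set}

Let $\al$ be a composition with two entries
$$
a=\al_i>\al_j=b,
$$
and let $\be$ be the result of replacing them by $a-1$ and $b+1$. We
say that $\be$ comes from $\al$ by a {\em transfer}. If $P$ has shape
$\al$ and $p\in P_i$, then moving $p$ from block $i$ to block $j$ gives
a tabloid $P^p$ of shape $\be$.

\begin{lemma}
\label{Lcount}
If $\be$ comes from $\al$ by a transfer, then every $\be$-transitive
set $D$ is $\al$-transitive.
\end{lemma}

\begin{proof}
Let $r$ be the common value of $N$ on tabloids of shape $\be$, and fix
$P,Q$ of shape $\al$. Say that a tabloid $R$, of either shape, has {\em
level $u$} if
$$
R_l=Q_l\ \mbox{ for all $l\ne i,j$}
\qquad\mbox{and}\qquad |R_i\cap Q_j|=u.
$$
Let $m_u$ be the number of $g\in D$ such that $gP$ has level $u$. Then
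$m_0=N(P,Q)$, and $m_{b+1}=0$ because $|Q_j|=b$.

For $0\le u\le b$, count the pairs $(g,p)\in D\times P_i$ such that
$g(P^p)$ has level $u$. This tabloid is $gP$ with the point $gp$ moved
from block $i$ to block $j$. So either $gP$ has level $u$ and $gp$ is
one of the $a-u$ points of $gP_i\cap Q_i$, or $gP$ has level $u+1$ and
$gp$ is one of the $u+1$ points of $gP_i\cap Q_j$. On the other hand,
there are $\binom{b}{u}\binom{a}{a-1-u}$ tabloids of shape $\be$ and
level $u$. For each of them and each of the $a$ choices of $p$, exactly
$r$ elements of $D$ carry $P^p$ to it. Hence
\begin{equation}
\label{Ecount}
(a-u)\,m_u+(u+1)\,m_{u+1}=a\,r\binom{b}{u}\binom{a}{a-1-u}.
\end{equation}
Since $a-u\ge a-b>0$, these equations determine
$m_b,m_{b-1},\ldots,m_0$ in turn from $a$, $b$ and $r$. So $N(P,Q)=m_0$
does not depend on $P$ or $Q$. \qed
\end{proof}

It remains to recall why transfers suffice.

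\begin{lemma}
\label{Lchain}
If a composition $\al$ dominates a partition $\la$, then a finite
sequence of transfers leads from $\al$ to $\la$.
\end{lemma}

\begin{proof}
Suppose $\al\ne\la$. Take $i$ least with $\al_i>\la_i$ and $j$ least
with $\al_j<\la_j$. Dominance forces $i<j$, so
$\al_i>\la_i\ge\la_j>\al_j$ and we may transfer from entry $i$ to entry
$j$. This lowers by one the sums $\al_1+\cdots+\al_s$ with $i\le s<j$,
each of which exceeded $\la_1+\cdots+\la_s$, and leaves the others
alone. So the result still dominates $\la$, while
$\sum_l|\al_l-\la_l|$ has dropped by two. Induction finishes the proof.
\qed
\end{proof}

Applying Lemma~\ref{Lcount} backwards along a sequence of transfers
from $\mu$ to $\la$, we obtain the theorem. (Theorem numbers
in~\cite{ms} refer to the arXiv version.)

\begin{theorem}[{\cite[Theorem~5]{ms}}]
\label{Tset}
Let $\la\isdom\mu$ be partitions of $n$. Then every $\la$-transitive
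subset of $S_n$ is $\mu$-transitive. \qed
\end{theorem}

\begin{example}
Take $\al=(n-1,1)$ and $\be=(n-2,2)$, where $n\ge3$. Then
(\ref{Ecount}) reads
$$
(n-2)\,m_1=(n-1)\,r\binom{n-1}{2},
\qquad (n-1)\,m_0+m_1=(n-1)^2r,
$$
so $m_0=r(n-1)/2$. Thus if $D$ carries each pair to each pair $r$
times, it carries each point to each point $r(n-1)/2$ times. \qed
\end{example}

\section{The group case}
\label{Sec:group}

For a subgroup $G$, one can also compare the numbers $\orbi(G,\al)$ of
orbits on tabloids of different shapes $\al$. Let $M^\al$ be the complex
vector space having the tabloids of shape $\al$ as a basis. The orbit
sums form a basis for its $G$-fixed subspace, which therefore has
dimension $\orbi(G,\al)$.

\begin{theorem}[{\cite[Theorem~2]{ms}}]
\label{Torb}
Let $\la\isdom\mu$ be partitions of $n$. Then
$\orbi(G,\la)\ge\orbi(G,\mu)$ for every $G\le S_n$.
\end{theorem}

\begin{proof}
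By Lemma~\ref{Lchain} it is enough to treat a single transfer from
$\al$ to $\be$. The linear map $U:M^\al\to M^\be$ given by
$UR=\sum_{p\in R_i}R^p$ commutes with $S_n$, so it sends $G$-fixed
vectors to $G$-fixed vectors. We show that it is injective.

Suppose $Uv=0$ and fix $Q$ of shape $\al$. Define levels as before, and
now let $m_u$ be the sum of the coefficients in $v$ of the tabloids of
level $u$. By the first count in the proof of Lemma~\ref{Lcount}, the
corresponding sum for $Uv$ is $(a-u)m_u+(u+1)m_{u+1}$. This vanishes
for $0\le u\le b$, and $m_{b+1}=0$, so $m_b=\cdots=m_0=0$. But $m_0$ is
the coefficient of the arbitrary tabloid $Q$. Hence $v=0$. \qed
\end{proof}

Composing the maps $U$ embeds $M^\mu$ in $M^\la$. This is the embedding
theorem of~\cite{hv,lv} mentioned in the introduction.

\section{The dual distribution}
\label{Sec:dual}

We first recall how the irreducible characters of $S_n$ are labelled.
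Given a partition $\mu$, fill its Young diagram bijectively with the
points of $\Om$. Let $T$ be the tabloid formed by the rows, let $C$ be
the group of permutations preserving every column, and put
$$
e_\mu=\sum_{c\in C}\sgn(c)\,cT .
$$
The {\em Specht module} $S^\mu$ is the submodule of $M^\mu$ generated
by $e_\mu$. As $\mu$ runs over the partitions of $n$, these modules
form a complete list of the irreducible complex
$S_n$-modules~\cite[Theorem~2.4.6]{sagan}. We write $\chi^\mu$ for the
character of $S^\mu$ and $f_\mu$ for its degree. The module $S^{(n)}$
is the trivial one.

The {\em dual distribution} of a non-empty set $D\subseteq S_n$ has
entries
$$
b_\mu=\frac{f_\mu}{|D|}\sum_{g,h\in D}\chi^\mu(gh^{-1}).
$$
Put $d=\sum_{g\in D}g$, and let $M^\la_0$ be the submodule of $M^\la$
consisting of the vectors whose coefficients sum to zero.

\begin{lemma}
\label{Lkill}
We have $b_\mu=0$ if and only if $dS^\mu=0$. The set $D$ is
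$\la$-transitive if and only if $dM_0^\la=0$.
\end{lemma}

\begin{proof}
Represent $S_n$ on $S^\mu$ by unitary matrices, and let $A$ be the
matrix of $d$. Then $b_\mu$ is a positive multiple of $\Tr(AA^*)$,
which vanishes exactly when $A=0$.

Next, $dP=\sum_Q N(P,Q)\,Q$, and $M_0^\la$ is spanned by the
differences of tabloids. So $dM_0^\la=0$ exactly when $N(P,Q)$ is
independent of $P$. In that case it is independent of $Q$ as well,
since $\sum_P N(P,Q)=|D|$. \qed
\end{proof}

The forward half of the characterization is now a corollary of
Theorem~\ref{Tset}. The converse is the usual pigeonhole argument on
columns~\cite[\S2.4]{sagan}, which we write out.

\begin{theorem}[{\cite[Theorems~4 and~6]{ms}}]
\label{Tdual}
Let $\la$ be a partition of $n$. A non-empty set $D\subseteq S_n$ is
$\la$-transitive if and only if $b_\mu=0$ for all partitions
$\mu\ne(n)$ with $\mu\dom\la$.
\end{theorem}

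\begin{proof}
Suppose $D$ is $\la$-transitive, $\mu\dom\la$ and $\mu\ne(n)$. By
Theorem~\ref{Tset} and Lemma~\ref{Lkill} we have $dM_0^\mu=0$. Since
$\mu\ne(n)$, the group $C$ contains a transposition, so the
coefficients of $e_\mu$ sum to zero. Thus $S^\mu\subseteq M_0^\mu$,
and $b_\mu=0$.

For the converse, write $M_0^\la$ as a direct sum of irreducibles. By
Lemma~\ref{Lkill}, it suffices to show that a summand isomorphic to
$S^\mu$ has $\mu\ne(n)$ and $\mu\dom\la$. The first holds because an
$S_n$-fixed vector in $M^\la$ has equal coefficients, and so lies in
$M_0^\la$ only if it is zero.

For the second, let $v\ne0$ be the image of $e_\mu$ in the summand, and
let $R$ be a tabloid with nonzero coefficient in $v$. Each
transposition in $C$ negates $v$, and therefore cannot fix $R$. So each
block of $R$ meets each column of the diagram at most once. The first
$s$ blocks then contain at most $\min(s,\ell)$ points from a column of
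length $\ell$. Summing over the columns gives
$\la_1+\cdots+\la_s\le\mu_1+\cdots+\mu_s$, as required. \qed
\end{proof}

\section{Open questions}
\label{Sec:open}

(1) Theorem~\ref{Tset} has analogues for general linear
groups~\cite{es} and wreath products~\cite{ks}, both proved with
characters. Can each be obtained in full from a system
like~(\ref{Ecount})?

(2) Bamberg and Klawuhn~\cite{bk} characterize their
$\la$-factorisations, which are sets of perfect matchings, by a
condition like that of Theorem~\ref{Tdual}. Does a count in which two
points are moved at once give a direct proof that a $\la$-factorisation
is a $\mu$-factorisation for $\mu\dom\la$?

\end{document}
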